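\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lexp}{\mathcal{L}_{\mathrm{exp}}}

\title{A Short Proof of the Large Deviation Principle for\\ State-Dependent Shot Noise Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Budhiraja and Nyquist proved a sample-path large deviation principle for multidimensional state-dependent Poisson shot noise processes by the weak convergence method. We give a short, self-contained proof of their theorem in its full generality. A deterministic Gronwall estimate shows that finitely many integrals of the driving measure suffice to keep the process near a given solution of the limiting equation. The large deviation bounds then follow from the exponential formula for Poisson integrals. No variational representation, stochastic calculus or tightness argument in path space is needed.

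\medskip
\noindent{\bf AMS 2020 subject classifications:} 60F10, 60G55

\noindent{\bf Keywords:} Large deviations; Poisson shot noise; Poisson random measure; Gronwall inequality
\end{abstract}

\section{Introduction}

The purpose of this work is to give a simple proof of the large deviation principle (LDP) for state-dependent Poisson shot noise. A shot noise process adds up the effects of shocks that arrive at random times, with each effect developing gradually after its arrival. Insurance claims that are settled over time are a standard example.

For scalar processes whose shocks have light tails and do not depend on the state, a sample-path LDP was obtained by Ganesh, Macci and Torrisi \cite{GMT}. Budhiraja and Nyquist \cite{BN} extended it to the following model. Fix $T>0$ and a $\sigma$-finite Borel measure $\nu$ on a Polish space $\X$. Put $\X_t=(0,t]\times\X$ and $\nu_T(ds\,dz)=ds\,\nu(dz)$. For $\eps>0$, let $N_\eps$ be a Poisson random measure on $\X_T$ with intensity $\eps^{-1}\nu_T$, and let $\mu_\eps=\eps N_\eps$. Given measurable shot shapes $H_\eps:\R_+\times\X\times\R^d_+\to\R^d_+$, the process of interest solves
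\begin{equation}\label{eq:X}
X^\eps(t)=\int_{\X_t}H_\eps\big(\eps^{-1}(t-s),z,\eps^{-1}X^\eps(s-)\big)\,\mu_\eps(ds\,dz),\qquad t\in[0,T].
\end{equation}
The proof in \cite{BN}, which is the only one we know, rests on a sufficient condition for the LDP derived from a variational representation for Poisson functionals \cite{BDM,BCD}. That condition is verified by proving tightness and convergence of randomly controlled versions of \eqref{eq:X}, using a Girsanov transformation and martingale estimates. Later developments of the method, such as \cite{LSZZ}, start from the same representation.

Our proof uses the fact that \eqref{eq:X} is an ordinary integral equation for each realization of $\mu_\eps$. Suppose that $\xi$ solves the limiting equation with some intensity $g$. We exhibit finitely many test functions such that, for small $\eps$, the path $X^\eps$ is uniformly close to $\xi$ whenever their integrals against $\mu_\eps$ and $g\,d\nu_T$ are close (Proposition \ref{prop:path}). This one deterministic statement handles the state dependence, the shot shape and the remainder term together. It serves for the upper bound, the lower bound and the compactness of level sets. Afterwards only linear functionals of $\mu_\eps$ have to be estimated, and their Laplace transforms are explicit.

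The tools are classical. Transferring an LDP from the noise by continuity near points of finite rate goes back to Azencott \cite{Az}; see also Garcia \cite{Gar}, and Ganguly \cite{Gan} for equations driven by infinite-dimensional semimartingales. Sanov-type theorems for Poisson random measures are known, see L\'eonard \cite{Leo}. Our treatment of the noise adapts the usual proof of such theorems: Cram\'er's tilting, a covering by half-spaces, and an identification of the entropy by duality (compare \cite{dA} and \cite[Sections 4.5 and 6.2]{DZ}). Gronwall comparisons of a jump process with an ODE are familiar from \cite[Chapter 11]{EK}, and old and recent shots are already treated separately in \cite{BN}. The contribution here is Proposition \ref{prop:path} and the resulting short route to the theorem. No large deviation result from these works is used.

Section \ref{sec:main} states the assumptions and the theorem. Section \ref{sec:ode} shows that the limiting equation is well posed, and Section \ref{sec:prm} contains two lemmas on the noise. The pathwise estimate and the proof of the LDP are in Section \ref{sec:proof}.

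We write $\|\cdot\|$ for the Euclidean norm and $\|x\|_{*,T}=\sup_{t\le T}\|x(t)\|$. The space $D=D([0,T]:\R^d_+)$ of c\`adl\`ag paths carries the Skorohod topology, which is weaker than the topology of $\|\cdot\|_{*,T}$. The integral of $f$ against a measure $\mu$ is denoted by $\mu(f)$, and is taken coordinatewise if $f$ is vector valued. Functions on $\X$ are also regarded as functions on $\X_T$.

\section{Main Result}\label{sec:main}

\subsection{Assumptions}

The following two conditions are in force throughout. The first is weaker than its counterpart in \cite{BN}, which also asks for uniqueness and adaptedness. The second is the same as in \cite{BN}.

\begin{condition}\label{cond:exist}
For each $\eps>0$, $X^\eps$ is a $D$-valued random variable that almost surely satisfies \eqref{eq:X}.
\end{condition}

Let $\Lexp$ be the class of measurable $r:\X\to\R_+$ such that $\int_Ae^{\theta r}d\nu<\infty$ whenever $\theta\in\R$ and $\nu(A)<\infty$.

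\begin{condition}\label{cond:H}
There are functions $\vs,L_h,M_h\in\Lexp\cap\mathcal L^1(\nu)$ and measurable functions $\bar H,h$ with values in $\R^d_+$, $R_\eps$ with values in $\R^d$, and $\vs_\eps$ with values in $\R_+$, such that for all $\eps>0$, $t\ge0$, $z\in\X$ and $y,y'\in\R^d_+$:
\begin{enumerate}[(a)]
\item $H_\eps(t,z,y)=\bar H(t,z,\eps y)+R_\eps(t,z,\eps y)$;
\item $\|R_\eps(t,z,y)\|\le\vs_\eps(z)(1+\|y\|)$;
\item $\vs_\eps\le\vs$, and $\vs_\eps\to0$ $\nu$-a.e.\ as $\eps\to0$;
\item $\bar H(\cdot,z,y)$ is c\`adl\`ag, coordinatewise nondecreasing, and zero at time $0$;
\item $\lim_{t\to\infty}\sup_{\|y\|\le m}\|\bar H(t,z,y)-h(z,y)\|=0$ for every $m>0$;
\item $\|h(z,y)-h(z,y')\|\le L_h(z)\|y-y'\|$;
\item $\|h(z,y)\|\le M_h(z)(1+\|y\|)$.
\end{enumerate}
\end{condition}

\subsection{Controlled ODE}

Let $\ell(b)=b\log b-b+1$ for $b\ge0$, with $\ell(0)=1$. For measurable $g:\X_T\to[0,\infty)$, let $\nu_T^g$ be the measure with density $g$ with respect to $\nu_T$, and set
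\[
L_T(g)=\int_{\X_T}\ell(g)\,d\nu_T,\qquad S^a=\{g:L_T(g)\le a\},\qquad S=\bigcup_{a\ge0}S^a.
\]

\begin{theorem}[\cite{BN}]\label{thm:ode}
For each $g\in S$, the equation
\begin{equation}\label{eq:ode}
\xi(t)=\int_{\X_t}h(z,\xi(s))\,\nu_T^g(ds\,dz),\qquad t\in[0,T],
\end{equation}
has exactly one solution $\xi^g$ in $C([0,T]:\R^d_+)$.
\end{theorem}

\subsection{Large Deviation Principle}

For $\phi\in D$ let
\[
I(\phi)=\inf\{L_T(g):g\in S,\ \xi^g=\phi\},\qquad \inf\emptyset=\infty .
\]
The following is the main theorem of \cite{BN}.

\begin{theorem}\label{thm:main}
The sets $\{I\le a\}$, $a<\infty$, are compact in $D$. For every open $O\subset D$ and every closed $F\subset D$,
\[
\liminf_{\eps\to0}\eps\log\PP(X^\eps\in O)\ge-\inf_OI,\qquad
\limsup_{\eps\to0}\eps\log\PP(X^\eps\in F)\le-\inf_FI .
\]
\end{theorem}

\begin{remark}
The proof applies verbatim to Borel subsets of $D$ that are open or closed for the uniform norm. It does not need the local compactness of $\X$ assumed in \cite{BN}.
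\end{remark}

\section{Proof of Theorem \ref{thm:ode}}\label{sec:ode}

We first collect the integrability assumptions in one weight. Since $\nu$ is $\sigma$-finite, there is a $\nu$-integrable $w_0:\X\to(0,1]$. Set
\[
w=w_0+\vs+L_h+M_h>0 .
\]
By the Cauchy--Schwarz inequality $\Lexp$ is closed under addition, so $w\in\Lexp\cap\mathcal L^1(\nu)$. For $\theta>0$ we have $e^{\theta w}-1\le e^\theta w$ on $\{w\le1\}$, while $\nu\{w>1\}<\infty$. Hence $e^{\theta w}-1$ is $\nu$-integrable for every $\theta>0$.

Let $\V$ be the Banach space of Borel functions $f:\X_T\to\R$ for which the norm $\sup|f|/w$ is finite. Functions that agree almost everywhere are not identified. We have just seen that
\[
\Lambda(f)=\int_{\X_T}(e^f-1)\,d\nu_T
\]
converges absolutely for every $f\in\V$. Young's inequality $ub\le\ell(b)+e^u-1$ ($u\in\R$, $b\ge0$) gives
\begin{equation}\label{eq:young}
\nu_T^g(f)\le L_T(g)+\Lambda(f),\qquad f\in\V,\ g\in S,
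\end{equation}
with equality if $g=e^f$. In particular $\nu^g_T(w)<\infty$.

\begin{proof}[Proof of Theorem \ref{thm:ode}]
The function $A(t)=\nu_T^g(w1_{\X_t})$ is finite and continuous. By Condition \ref{cond:H}(f),(g), the right side of \eqref{eq:ode} defines a map $\Phi$ of $C([0,T]:\R^d_+)$ into itself such that
$\|\Phi\phi(t)-\Phi\phi'(t)\|\le\int_0^t\|\phi-\phi'\|\,dA$.
By induction, $\Phi^k$ has Lipschitz constant at most $A(T)^k/k!$ in the uniform norm. Some iterate is therefore a contraction, and $\Phi$ has a unique fixed point.
\end{proof}

\section{Two Lemmas on the Poisson Random Measure}\label{sec:prm}

Give the dual space $\V^*$ its weak-$*$ topology. A base for this topology consists of the \emph{open cylinders}, that is, the sets $\{\alpha:(\alpha(f_1),\dots,\alpha(f_k))\in W\}$ with $f_i\in\V$ and $W\subset\R^k$ open. By the Banach--Alaoglu theorem, the closed balls
\[
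B_a=\{\alpha\in\V^*:\|\alpha\|_{\V^*}\le a+\Lambda(w)\},\qquad a\ge0,
\]
are compact. We identify a nonnegative measure $\mu$ satisfying $\mu(w)<\infty$ with the functional $f\mapsto\mu(f)$, whose norm is $\mu(w)$. Since $\E\mu_\eps(w)=\nu_T(w)<\infty$, this applies almost surely to $\mu_\eps$, and $\{\mu_\eps\in U\}$ is an event for every open cylinder $U$.

The only further property of $\mu_\eps$ that we need is the exponential formula \cite[Section 3.2]{Kin},
\begin{equation}\label{eq:exp}
\E\,e^{\mu_\eps(f)/\eps}=e^{\Lambda(f)/\eps},\qquad f\in\V .
\end{equation}
By Markov's inequality, it implies
\begin{equation}\label{eq:chernoff}
\PP\big(\mu_\eps(f)>a+\Lambda(f)\big)\le e^{-a/\eps},\qquad f\in\V,\ a\ge0 .
\end{equation}
The first lemma identifies the functionals that lie in none of the half-spaces in \eqref{eq:chernoff}.

\begin{lemma}\label{lem:dual}
For $a\ge0$, let $K_a=\{\nu_T^g:g\in S^a\}$. Then
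\[
K_a=\{\alpha\in\V^*:\alpha(f)\le a+\Lambda(f)\ \text{for all } f\in\V\}.
\]
In particular, $K_a$ is a closed subset of $B_a$ and is compact.
\end{lemma}

\begin{proof}
The inclusion $\subset$ is \eqref{eq:young}. Conversely, let $\alpha$ belong to the right side. Taking $f=\pm\theta w1_E$ with $\theta>0$ and $E\subset\X_T$ Borel, we get
\[
-\frac a\theta\le\alpha(w1_E)\le\frac{a+\Lambda(\theta w1_E)}\theta .
\]
Here $\theta$ can be arbitrarily large, and for fixed $\theta$ we have $\Lambda(\theta w1_E)\to0$ as $E\downarrow\emptyset$. So the additive set function $E\mapsto\alpha(w1_E)$ is nonnegative, vanishes on $\nu_T$-null sets, and is continuous at $\emptyset$. It is thus a finite measure with a Radon--Nikodym density with respect to $\nu_T$, which we write as $wg$. The functions $w1_E$ span a dense subspace of $\V$, so $\alpha=\nu_T^g$.

To bound $L_T(g)$, put
\begin{equation}\label{eq:trunc}
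f_k=\max\{-kw,\min\{\log g,kw\}\}\in\V,\qquad k\ge1,
\end{equation}
where $\log0=-\infty$. As $u$ moves from $0$ to $\log g$, the quantity $ug-e^u+1$ increases from $0$ to $\ell(g)$. By monotone convergence, $L_T(g)=\lim_k\,[\alpha(f_k)-\Lambda(f_k)]\le a$.
\end{proof}

\begin{lemma}\label{lem:tilt}
If $g\in S$ and $U$ is an open cylinder containing $\nu_T^g$, then
\[
\liminf_{\eps\to0}\eps\log\PP(\mu_\eps\in U)\ge-L_T(g).
\]
\end{lemma}

\begin{proof}
With $f_k$ as in \eqref{eq:trunc}, the functions $g_k=e^{f_k}$ lie between $1$ and $g$ and converge pointwise to $g$. Hence $L_T(g_k)\le L_T(g)$, and by dominated convergence $\nu_T^{g_k}\in U$ for large $k$. We may therefore assume that $g=e^f$ with $f\in\V$.

Define the probability measure $d\Q_\eps=e^{(\mu_\eps(f)-\Lambda(f))/\eps}\,d\PP$. For $\varphi\in\V$, \eqref{eq:exp} gives
\[
\log\E_{\Q_\eps}e^{\mu_\eps(\varphi)}=\frac{\Lambda(f+\eps\varphi)-\Lambda(f)}\eps=\int_{\X_T}e^f\,\frac{e^{\eps\varphi}-1}\eps\,d\nu_T\longrightarrow\nu_T^g(\varphi),
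\]
because for $\eps\le1$ the integrand is dominated by $e^{|f|+|\varphi|}-1$. Applying this to $\pm\varphi$ shows that $\E_{\Q_\eps}\cosh(\mu_\eps(\varphi)-\nu_T^g(\varphi))\to1$. Thus $\mu_\eps(\varphi)\to\nu_T^g(\varphi)$ in $\Q_\eps$-probability for each $\varphi\in\V$.

For $\eta>0$, the event $E_\eps=\{\mu_\eps\in U,\ \mu_\eps(f)<\nu_T^g(f)+\eta\}$ therefore satisfies $\Q_\eps(E_\eps)\to1$. Since $\nu_T^g(f)-\Lambda(f)=L_T(g)$,
\[
\PP(\mu_\eps\in U)\ge\PP(E_\eps)\ge e^{-(L_T(g)+\eta)/\eps}\,\Q_\eps(E_\eps).
\]
Let $\eps\to0$ and then $\eta\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It is enough to prove the two bounds along an arbitrary sequence $\eps\downarrow0$. From now on, positive values of $\eps$ are taken from one such sequence. Define
\[
G_\eps(r,z,y)=H_\eps(r/\eps,z,y/\eps)=\bar H(r/\eps,z,y)+R_\eps(r/\eps,z,y),\qquad G_0(r,z,y)=h(z,y).
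\]
Condition \ref{cond:H}(d),(e) imply that $0\le\bar H\le h$ coordinatewise. With (b), (c) and (g), this gives, for $\eps\ge0$,
\begin{equation}\label{eq:growth}
\|G_\eps(r,z,y)\|\le w(z)(1+\|y\|),\qquad \|G_\eps(r,z,y)-h(z,y)\|\le w(z)(1+\|y\|).
\end{equation}
Both \eqref{eq:X} and \eqref{eq:ode} have the form
\begin{equation}\label{eq:gen}
x(t)=\int_{\X_t}G_\eps(t-s,z,x(s-))\,\mu(ds\,dz),\qquad t\in[0,T].
\end{equation}
The first corresponds to $\eps>0$ and $\mu=\mu_\eps$, and the second to $\eps=0$ and $\mu=\nu_T^g$.

\subsection{A Pathwise Estimate}

The next proposition is the heart of the proof. It involves no randomness.

\begin{proposition}\label{prop:path}
Let $g\in S$ and $\delta>0$. There are an open cylinder $U\ni\nu_T^g$ and $\eps_0>0$ with the following property. If $0\le\eps\le\eps_0$, $\mu\in U$ is a nonnegative measure, and $x\in D$ solves \eqref{eq:gen}, then $\|x-\xi^g\|_{*,T}<\delta$.
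\end{proposition}

We will use the standard Gronwall inequality for measures, and include its proof.

\begin{lemma}\label{lem:gronwall}
Let $\mu$ be a nonnegative measure with $\mu(w)<\infty$, and let $c\ge0$. If $u:[0,T]\to\R_+$ is c\`adl\`ag and $u(t)\le c+\int_{\X_t}w(z)u(s-)\,\mu(ds\,dz)$ for all $t$, then $u\le c\,e^{\mu(w)}$.
\end{lemma}

\begin{proof}
Let $A$ be the time marginal of $w\,d\mu$. Taking left limits gives $u(s-)\le c+\int_{(0,s)}u(r-)A(dr)$. Repeated substitution then yields $u(t)\le c\sum_{k<n}a_k+a_n\|u\|_{*,T}$, where $a_0=1$ and $a_k=A^{\otimes k}\{s_1>\dots>s_k\}$. By symmetry $a_k\le\mu(w)^k/k!$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:path}]
Write $\xi=\xi^g$ and $m=\exp(1+\nu_T^g(w))$. By \eqref{eq:growth} and Lemma \ref{lem:gronwall} with $u=1+\|x\|$, every solution of \eqref{eq:gen} with $\mu(w)<\log m$ satisfies
\begin{equation}\label{eq:apriori}
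1+\|x\|_{*,T}\le m .
\end{equation}
This applies in particular to $\xi$.

\emph{Choice of $U$.} For $n\ge1$, the error made by replacing a shot of age at least $T/n$ by its final value is controlled by
\[
\rho_n(z)=\sup\big\{\|G_\eps(r,z,y)-h(z,y)\|:\ 0\le\eps\le n^{-2},\ r\ge T/n,\ 1+\|y\|\le m\big\}.
\]
By \eqref{eq:growth}, $\rho_n\le mw$. For $\eps>0$ in this supremum we have $r/\eps\ge nT$, so Condition \ref{cond:H}(b),(c),(e) give $\rho_n\to0$ $\nu$-a.e. We may assume that $\rho_n$ is Borel, so that $\rho_n\in\V$.\footnote{Since $\eps$ ranges over a countable set, each set $\{\rho_n>c\}$ is the projection of a Borel set. Such sets are measurable for the completion of $\nu$ \cite[Theorem 21.10]{Kec}. Raising $\rho_n$ to $mw$ on a suitable $\nu$-null set makes it Borel and preserves the properties we use.}

Let $t_j=jT/n$ for $0\le j\le n$, and $t_{-1}=0$. For $1\le j\le n$ put
\[
J_j=(t_{j-2},t_j]\times\X,\qquad \psi_j(s,z)=h(z,\xi(s))\,1_{\{s\le t_{j-2}\}} .
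\]
The coordinates of $\psi_j$ belong to $\V$. For $\alpha\in\V^*$ define
\[
\Delta_n(\alpha)=\alpha(\rho_n)+\max_{1\le j\le n}\Big\{\|(\alpha-\nu_T^g)(\psi_j)\|+m\,(\alpha+\nu_T^g)(w1_{J_j})\Big\}.
\]
This is a continuous function of finitely many values of $\alpha$. Moreover,
\[
\Delta_n(\nu_T^g)=\nu_T^g(\rho_n)+2m\max_j\nu_T^g(w1_{J_j})\longrightarrow0\qquad\text{as } n\to\infty,
\]
by dominated convergence and the uniform continuity of $t\mapsto\nu_T^g(w1_{\X_t})$. Fix $n$ with $\Delta_n(\nu_T^g)<\delta/m$, and take
\[
\eps_0=n^{-2},\qquad U=\{\alpha\in\V^*:\ \alpha(w)<\log m,\ \Delta_n(\alpha)<\delta/m\}.
\]

\emph{Comparison of $x$ and $\xi$.} Let $\eps,\mu,x$ be as in the statement. Then \eqref{eq:apriori} holds and $x(0)=\xi(0)=0$. For $t\in(t_{j-1},t_j]$, split the integrals in \eqref{eq:gen} and \eqref{eq:ode} at $\tau=t_{j-2}$:
\begin{align*}
x(t)-\xi(t)={}&\int_{\X_\tau}\big[G_\eps(t-s,z,x(s-))-h(z,x(s-))\big]\,d\mu\\
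&+\int_{\X_\tau}\big[h(z,x(s-))-h(z,\xi(s))\big]\,d\mu+(\mu-\nu_T^g)(\psi_j)\\
&+\int_{\X_t\setminus\X_\tau}G_\eps(t-s,z,x(s-))\,d\mu-\int_{\X_t\setminus\X_\tau}h(z,\xi(s))\,d\nu_T^g .
\end{align*}
On $\X_\tau$ we have $t-s\ge T/n$, so the first integral has norm at most $\mu(\rho_n)$. By \eqref{eq:growth} and \eqref{eq:apriori}, the last line has norm at most $m(\mu+\nu_T^g)(w1_{J_j})$. In the second integral we use Condition \ref{cond:H}(f) and the continuity of $\xi$. Altogether,
\[
\|x(t)-\xi(t)\|\le\Delta_n(\mu)+\int_{\X_t}w(z)\,\|x(s-)-\xi(s-)\|\,\mu(ds\,dz),\qquad t\in[0,T].
\]
Lemma \ref{lem:gronwall} now gives $\|x-\xi\|_{*,T}\le\Delta_n(\mu)\,e^{\mu(w)}<\delta$.
\end{proof}

\subsection{Completing the Proof of Theorem \ref{thm:main}}

\emph{Level sets.} Proposition \ref{prop:path} with $\eps=0$ shows that the map $\nu_T^g\mapsto\xi^g$ is continuous from $K_b$ to $D$. By Lemma \ref{lem:dual}, its image $\{\xi^g:g\in S^b\}$ is compact. Hence so is
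\[
\{I\le a\}=\bigcap_{b>a}\{\xi^g:g\in S^b\}.
\]

\emph{Lower bound.} Let $O$ be open, and let $g\in S$ satisfy $\xi^g\in O$. Then $O$ contains a uniform ball around $\xi^g$. By Proposition \ref{prop:path}, there is an open cylinder $U\ni\nu_T^g$ with $\PP(X^\eps\in O)\ge\PP(\mu_\eps\in U)$ for small $\eps$. Apply Lemma \ref{lem:tilt} and optimize over $g$.

\medskip
\emph{Upper bound.} Let $F$ be closed. We may assume $\inf_FI>0$; fix $0\le a<\inf_FI$. We claim that every $\alpha\in B_a$ lies in an open cylinder $U_\alpha$ such that
\begin{equation}\label{eq:local}
\PP(X^\eps\in F,\ \mu_\eps\in U_\alpha)\le e^{-a/\eps}\qquad\text{for all small }\eps .
\end{equation}
If $\alpha\in K_a$, then $\alpha=\nu_T^g$ with $I(\xi^g)\le a$, so some uniform ball around $\xi^g$ misses $F$. Proposition \ref{prop:path} provides $U_\alpha$ for which the probability in \eqref{eq:local} is zero for small $\eps$. If $\alpha\notin K_a$, then by Lemma \ref{lem:dual} it lies in a half-space $U_\alpha=\{\beta:\beta(f)>a+\Lambda(f)\}$, and \eqref{eq:local} follows from \eqref{eq:chernoff}. This proves the claim.

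Finitely many of the sets $U_\alpha$, say $k$, cover the compact set $B_a$. Also, $\PP(\mu_\eps\notin B_a)\le e^{-a/\eps}$ by \eqref{eq:chernoff} with $f=w$. Therefore
\[
\PP(X^\eps\in F)\le(k+1)\,e^{-a/\eps}\qquad\text{for all small }\eps .
\]
Letting $\eps\to0$ and then $a\uparrow\inf_FI$ finishes the proof. \qed

\end{document}
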